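\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cj}{\widetilde{\jmath}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cL}{\widetilde{L}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\cmS}{\widetilde{\mathcal{S}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\ov}{\overline{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
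\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exactly minimal extrinsic ambient spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extrinsic ambient space of a $k$-dimensional conformal submanifold is minimal only in the sense of Taylor series, and only to finite order when $k$ is even.
From smooth data we construct an extension that is exactly minimal on both sides of the null cone.
It exists along the whole submanifold in definite signature, and in arbitrary signature near every compact set that traps no null geodesic.
It is of class $C^\beta$ for all $\beta<k/2+1$.
This threshold is optimal: in definite signature, a more regular minimal extension into an analytic ambient space exists if and only if the submanifold is analytic and unobstructed.
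We also determine the exact range of weights in which all natural scalars of the extrinsic ambient space descend to conformal invariants.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Minimal submanifolds play the role in the conformal geometry of submanifolds that Einstein metrics play in the conformal geometry of manifolds.
Graham and Witten~\cite{GW}, and later Graham and Reichert~\cite{GR}, attached to a conformal submanifold $j\colon\Sigma^k\to(M^n,\kc)$ a formally minimal submanifold of a Poincar\'e space.
Case, Graham, and Kuo~\cite{CGK} lifted it to the Fefferman--Graham ambient space $(\cmG,\cg)$~\cite{FG}.
Recently, Case, Khaitan, Lin, Tyrrell, and Yuan~\cite[Theorem~1.1]{CKLTY} constructed this \emph{extrinsic ambient space} directly, and proved that its natural scalars of homogeneity $w\geq-k$ descend to conformal invariants of $j$.
All of these constructions take place at the level of jets.
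If $\rho$ is a defining function for the null cone in $\cmG$, then the mean curvature is $O(\rho^\infty)$ for $k$ odd and $O(\rho^{k/2})$ for $k$ even.

We sharpen both halves of the theorem of Case, Khaitan, et al.
We solve the minimal submanifold equation exactly, with optimal regularity, and we find the optimal range of weights.

Throughout, $1\leq k<n$ and $n\geq3$, the data $j$, $\kc$, and $\cg$ are smooth, and ambient spaces are straight; every ambient space is equivalent to a straight one~\cite{FG}.
An \defn{extension} of $j$ is a nondegenerate, dilation-equivariant $C^1$ immersion $\cj\colon\cmS^{k+2}\to\cmG$ that restricts on $\{\rho=0\}$ to the tautological immersion of the metric bundle of $(\Sigma,j^\ast\kc)$.
It is \defn{minimal} if on $\{\rho\neq0\}$ it is of class $C^2$ and its mean curvature is identically zero.

Our first result is that minimal extensions exist.

\begin{theorem}
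\label{thm:existence}
Let $j\colon\Sigma^k\to(M^n,\kc)$ be a conformal submanifold, and fix an ambient space for $(M,\kc)$.
\begin{enumerate}
\item If $j^\ast\kc$ is definite, then $j$ has a minimal extension that is smooth on $\{\rho\neq0\}$.
\item Let $j^\ast\kc$ have any signature, let $N\in\mathbb{N}$, and let $K\subset\Sigma$ be a compact set that contains no inextendible null geodesic of $(\Sigma,j^\ast\kc)$.
Then the restriction of $j$ to some neighborhood of $K$ has a minimal extension that is of class $C^N$ on $\{\rho\neq0\}$.
\end{enumerate}
In both cases, for every $\beta<k/2+1$ the extension is of class $C^\beta$ across $\{\rho=0\}$ and agrees with the formal extrinsic ambient space modulo $O(|\rho|^\beta)$.
\end{theorem}

There is no assumption on parity or codimension, and the obstruction field need not vanish.
In (1), $\Sigma$ need not be compact or embedded.
The hypothesis of (2) holds when $K$ is a point, so minimal extensions always exist locally.
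It also holds for every compact subset of a strongly causal Lorentzian $\Sigma$.
If $k\geq3$, then our extensions are $C^2$, so their mean curvature vanishes on the cone as well.
For every $k$ their second derivatives are locally integrable, so they are stationary under variations that cross the cone.

The closest existence results that we know concern one side of the cone in Riemannian signature, and rely on a global filling of $M$.
Anderson~\cite{Anderson} and Lin~\cite{Lin} solved the asymptotic Plateau problem for closed submanifolds of the round sphere, Lin and Jiang--Xie~\cite{JX} studied the boundary regularity of the solutions, and Wood~\cite{Wood} treated asymptotically locally hyperbolic fillings.
For the Einstein equation, exact solutions near a smooth conformal infinity were constructed by Gursky and Sz\'ekelyhidi~\cite{GS}, by Rodnianski and Shlapentokh-Rothman~\cite{RS}, by Hintz~\cite{Hintz}, and by Enciso and Kamran~\cite{EK}, in settings where the equation is elliptic or hyperbolic.
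In (2) our equation may be ultrahyperbolic.

Our second result shows that the loss of smoothness in Theorem~\ref{thm:existence} is forced.

\begin{theorem}
\label{thm:rigidity}
Let $j\colon\Sigma^k\to(M^n,\kc)$ be a conformal submanifold with $j^\ast\kc$ definite.
Suppose that $(M,\kc)$ and its ambient space are real analytic.
The following are equivalent:
\begin{enumerate}
\item $j$ has a minimal extension of class $C^\beta$ for some $\beta>k/2+1$;
\item $j$ has a real-analytic minimal extension;
\item $\Sigma$ is a real-analytic immersed submanifold and, if $k$ is even, its obstruction field vanishes.
\end{enumerate}
\end{theorem}

Thus the exponent $k/2+1$ cannot be raised for any nonanalytic submanifold of the round sphere with its flat ambient space.
This is so even for odd $k$, when there is no formal obstruction.
The convergence statement $(3)\Rightarrow(2)$ is of a familiar Fuchsian type (cf.\ \cite{BG,JX}).
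For even $k$, the implication $(1)\Rightarrow(3)$ is closely related to the regularity theory of Willmore-type equations~\cite{BLMR,Lan}.
The same argument also applies to the ambient metric.

\begin{corollary}
\label{cor:ricci-flat}
Let $j\colon\Sigma^k\to(M^n,\kc)$ be a conformal submanifold with $\kc$ Riemannian.
Locally, $j$ has a smooth minimal extension into some smooth Ricci-flat ambient space if and only if $\kc$ and $\Sigma$ are real analytic in a common coordinate system, the obstruction tensor vanishes if $n$ is even, and the obstruction field vanishes if $k$ is even.
\end{corollary}

Our third result concerns the formal extrinsic ambient spaces of~\cite{CKLTY}.
A natural submanifold scalar $\cI$ on $(k+2)$-submanifolds of $(n+2)$-manifolds \defn{descends} if its restriction to $\{\rho=0\}$ is independent of the choices of ambient space and formal extension.
The restriction is then a conformal submanifold scalar.
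A nonzero natural scalar has even, nonpositive homogeneity.

\begin{theorem}
\label{thm:weights}
Fix $k$, $n$, the signatures of $\Sigma$ and $M$, and an even integer $w\leq0$.
Every natural submanifold scalar of homogeneity $w$ descends if and only if both of the following hold:
\begin{enumerate}
\item $k$ is odd, or $w\geq-k-2$;
\item $n$ is odd, or $w>-n$, or $w=-n=-k-1$.
\end{enumerate}
\end{theorem}

This range is strictly larger than $w\geq-k$ unless $k$ is even and $n=k+2$.

We do not know whether Theorem~\ref{thm:existence}(1) holds in every signature.
Remark~\ref{rk:trapping} shows that the linearized problem can be unsolvable when null geodesics are trapped.

The remaining sections are arranged as follows.

In Section~\ref{sec:bg} we derive the minimal graph equation and reduce Theorem~\ref{thm:existence} to a problem on each side of the cone.

In Section~\ref{sec:definite} we solve this problem in definite signature.

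In Section~\ref{sec:indefinite} we solve it in arbitrary signature by a positive commutator estimate and a fixed point argument.

In Section~\ref{sec:analytic} we prove Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:ricci-flat}.

In Section~\ref{sec:weights} we prove Theorem~\ref{thm:weights}.

\section{Background}
\label{sec:bg}

This section sets up the equation to be solved and records its asymptotic properties.
Terminology that is not recalled here is taken from~\cite{CKLTY}.

\subsection{The minimal graph equation}

Fix $g\in\kc$ and put $h:=j^\ast g$.
In normal form~\cite[Chapters~2 and~3]{FG},
\begin{equation}
\label{eq:ambient}
\cg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g .
\end{equation}
If $n$ is odd, then $g$ determines the Taylor series of $g_\rho$.
If $n$ is even, then $g$ determines the coefficients of $\rho^l$ for $l<n/2$ and the trace of the coefficient of $\rho^{n/2}$, and the other coefficients are free.
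Our proofs of Theorems~\ref{thm:existence} and~\ref{thm:rigidity} do not use these constraints.

Nondegeneracy of an extension implies that $d(\rho\circ\cj)\neq0$ along the cone.
By the inverse function theorem we may therefore write
\[
\cj(t,x,\rho)=\bigl(t,\exp^\perp u(x,\rho),\rho\bigr),\qquad u(\cdot,0)=0,
\]
where $u$ takes values in $N\Sigma$ and is as regular as $\cj$ (cf.\ \cite[Section~3]{CKLTY}).
Conversely, each such $u$ of class $C^1$ defines an extension near $\{\rho=0\}$.
In Fermi coordinates $(x,z)$, the extension is the graph $z=u(x,\rho)$.

We now consider a graph $z=u(x,\rho)$ in any coordinates $(x,z)$ on $M$.
Label the two sides of the cone by $\sigma=\pm1$, and write $\rho=-\sigma r^2/2$ with $r>0$.
Then
\[
\cg=-\sigma\,\bigl(d(rt)\bigr)^2+(rt)^2g_+,\qquad g_+:=r^{-2}\overline g,\qquad \overline g:=\sigma\,dr^2+g_{-\sigma r^2/2}.
\]
The graph is the cone over $F(r,x):=(r,x,u)$, and it is minimal exactly when $F$ is minimal for $g_+$.
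Use indices $i,j\in\{0,\dotsc,k\}$ and $\alpha,\beta\in\{1,\dotsc,k\}$, with $x^0=r$.
Set $\gamma:=F^\ast\overline g$ and $\theta:=dz-du$.
The traces of the second fundamental forms of $F$ for $g_+$ and $\overline g$ are related by
$r^{-2}\mathbf H_+=\overline{\mathbf H}+\sigma(k+1)r^{-1}\partial_r^\perp$.
Applying $\sigma\theta$ shows that the graph is minimal if and only if
\begin{equation}
\label{eq:M}
\mM(u):=\mB u+A^{ij}\partial_i\partial_ju+B=0,
\end{equation}
where
\[
\mB:=\partial_r^2-\frac{k+1}{r}\partial_r,\qquad
A^{ij}:=\sigma\gamma^{ij}-\delta_0^i\delta_0^j,\qquad
B:=\sigma\gamma^{ij}\theta\bigl(\overline\Gamma(\partial_iF,\partial_jF)\bigr),
\]
and $\overline\Gamma$ denotes the Christoffel symbols of $\overline g$.
Both $A^{ij}$ and $B$ are smooth functions of $(r,x,u,\partial u)$, and $A^{00}$ and $A^{0\alpha}$ vanish where $\partial_ru=0$.

The quantity $\sigma\mM(u)$ equals $(k+2)t^2\theta(\widetilde H)$, where $\widetilde H$ is the mean curvature vector of $\cj$.
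Hence, if $u$ is smooth in $(x,\rho)$, then $\sigma\mM(u)$ is a smooth function of $(x,\rho)$ across the cone.
Since $\sigma\mB=k\partial_\rho-2\rho\partial_\rho^2$,
\begin{equation}
\label{eq:indicial}
\sigma\mB\rho^l=l(k+2-2l)\rho^{l-1}.
\end{equation}
For even $k$ we also have $\sigma\mB(\rho^{k/2+1}\log|\rho|)=-(k+2)\rho^{k/2}$.

\subsection{Reduction to a rapidly decaying error}

We return to sections of $N\Sigma$.
Choose a positive definite metric on $N\Sigma$ and a compatible connection, and let $\nabla$ denote its coupling with the Levi-Civita connection of $h$.
Denote by $\mA^\mu$ the space of functions or sections $f$, smooth for small $r>0$, such that $(r\partial_r)^i\nabla^lf=O(r^\mu)$ locally uniformly for all $i$ and $l$.
Set $\mA^\infty:=\bigcap_\mu\mA^\mu$.
Denote by $\mC$ the space of sums $f_0+f_1$ with $f_0$ smooth and independent of $r$ and $f_1\in\mA^1$.
These functions may depend on an additional variable $W$, which is treated like $x$.
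The class $\mC$ is stable under products, $r\partial_r$, $\nabla$, and composition with smooth functions.
Finally, set
\[
Dv:=(v,r\partial_rv,\nabla v),\qquad Jv:=r^{-2}Dv .
\]

\begin{lemma}
\label{lem:structure}
Let $u\in r^2\mC$.
There are coefficients $a,a^\alpha,a^{\alpha\beta},c\in\mC$, depending on $(r,x,W)$, such that if $Jv$ is locally bounded and $r$ is small, then
\begin{multline*}
\mM(u+v)=\mM(u)+(1+r^2a)\mB v+\sigma h^{\alpha\beta}\nabla_\alpha\nabla_\beta v\\
+r^2\bigl(a^{\alpha\beta}\nabla_\alpha\nabla_\beta v+a^\alpha\nabla_\alpha r\partial_rv\bigr)+c\,Dv,
\end{multline*}
with the coefficients evaluated at $W=Jv$.
The coefficients $a,a^\alpha,a^{\alpha\beta}$ act as real scalars on $N\Sigma$.
\end{lemma}

\begin{proof}
Work in Fermi coordinates, and regard $u+v$ and its first derivatives as functions of $(r,x,W)$.
Then $u+v$ and $\partial_\alpha(u+v)$ lie in $r^2\mC$, and $\partial_r(u+v)$ lies in $r\mC$.
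The $x$- and $z$-directions are $g$-orthogonal along $\Sigma$, so
\[
A^{00}\in r^2\mC,\qquad A^{0\alpha}\in r^3\mC,\qquad A^{\alpha\beta}\in\sigma h^{\alpha\beta}+r^2\mC .
\]
Since $\partial_r^2=\mB+(k+1)r^{-1}\partial_r$, the term $A^{ij}\partial_i\partial_jv$ has the required form.

The Christoffel symbols having an index $0$ lie in $r\mC$.
They occur in $B$ only with a factor $\partial_r(u+v)$ or $\gamma^{0\alpha}$.
In the other terms of $B$, these two factors occur only in pairs.
Therefore
\[
A^{ij}\partial_i\partial_ju+B=B_0(x)+r^2\Phi(r,x,W)
\]
with $\Phi\in\mC$.
By Taylor's theorem, $r^2\Phi(r,x,Jv)-r^2\Phi(r,x,0)$ has the form $c\,Dv$.
A partition of unity makes the coefficients global.
\end{proof}

The first assertion of the next lemma is the formal construction of~\cite{GW,GR,CKLTY}.

\begin{lemma}
\label{lem:formal}
There are a polynomial $u'=\sum_{1\leq l<k/2+1}u_l\rho^l$ and a section $\mH$ of $N\Sigma$, both smooth and independent of $\sigma$, such that $\mH=0$ if $k$ is odd and
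\begin{equation}
\label{eq:obstruction}
\sigma\mM(u')=\mH\rho^{k/2}+O(r^{k+1}).
\end{equation}
For each $\sigma$ there is a section
\[
u_\ast\in u'+\tfrac{1}{k+2}\mH\rho^{k/2+1}\log|\rho|+\mA^{k+3}\subset r^2\mC
\]
such that $\mM(u_\ast)\in\mA^\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:structure} gives $\mM(u+v)-\mM(u)-\mB v\in\mA^\mu$ whenever $u\in r^2\mC$ and $v\in\mA^\mu$ with $\mu\geq2$.
Equation~\eqref{eq:indicial} then determines the $u_l$ recursively.
Adding the logarithmic term leaves an error in $\mA^{k+1}$.
For $\mu>k$, the right inverse
\[
\mB^{-1}f(r):=\int_0^r\tau^{k+1}\int_0^\tau s^{-k-1}f(s)\,ds\,d\tau
\]
maps $\mA^\mu$ to $\mA^{\mu+2}$.
We remove the error two orders at a time and take an asymptotic sum of the corrections.
\end{proof}

For even $k$, the section $\mH$ is a nonzero constant multiple of the obstruction field~\cite[Theorem~4.4]{CKLTY}.

Apply Lemma~\ref{lem:structure} to $u_\ast$ and divide by $1+r^2a$.
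The quotient $\mM(u_\ast)/(1+r^2a)$ differs from its value at $W=0$ by a term $c\,Dv$.
After renaming the coefficients, the equation $\mM(u_\ast+v)=0$ becomes
\begin{equation}
\label{eq:main}
\mL_vv=E,
\end{equation}
where $E\in\mA^\infty$ is fixed and
\[
\mL_{\ov}v:=\mB v+\sigma h^{\alpha\beta}\nabla_\alpha\nabla_\beta v+r^2\bigl(a^{\alpha\beta}\nabla_\alpha\nabla_\beta v+a^\alpha\nabla_\alpha r\partial_rv\bigr)+c\,Dv,
\]
with coefficients in $\mC$ evaluated at $W=J\ov$.
Tangential regularity of a solution controls its expansion.

\begin{lemma}
\label{lem:expansion}
For each $N$ there is an $N'$ with the following property.
Suppose that $v$ solves~\eqref{eq:main} over an open subset of $\Sigma$, and that $\nabla^lDv$ is continuous and locally $O(r^{5/2})$ for $l\leq N'$.
Then $v$ is of class $C^N$ for $r>0$, and $v=fr^{k+2}+R$, where $f=f(x)$ is of class $C^N$ and $(r\partial_r)^i\nabla^lR=O(r^{k+4})$ for $i+l\leq N$.
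\end{lemma}

\begin{proof}
Suppose that $\nabla^lDv=O(r^\mu)$ for $l\leq l_0$, where $\mu\geq5/2$.
The equation gives $\nabla^l\mB v=O(r^\mu)$ for $l\leq l_0-1$.
Integrate twice, using $\mB=r^{k+1}\partial_r\,r^{-k-1}\partial_r$ and $v|_{r=0}=0$.
If $\mu<k$, then $\nabla^lDv=O(r^{\mu+2})$ for $l\leq l_0-2$.
If $\mu>k$, then $v=fr^{k+2}+\mB^{-1}\mB v$ for some $f$, and $\nabla^lDv=O(r^{k+2})$ for $l\leq l_0-2$.
Starting from $\mu=5/2$, we reach the second case in finitely many steps.

Next, $(r\partial_r)^2=r^2\mB+(k+2)r\partial_r$.
Differentiating~\eqref{eq:main} therefore shows inductively that $(r\partial_r)^i\nabla^lv=O(r^{k+2})$, with each step using a bounded number of tangential derivatives.
The equation gives the same bounds for $\mB v$, and the bounds for $R=\mB^{-1}\mB v$ follow.
\end{proof}

Suppose that for each $\sigma$ we have a solution as in Lemma~\ref{lem:expansion}, with $N\geq k+2$.
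The two sections $u_\ast+v$ fit together to give
\begin{equation}
\label{eq:expansion}
u=u'+\tfrac{1}{k+2}\mH\rho^{k/2+1}\log|\rho|+f_\sigma|\rho|^{k/2+1}+O\bigl(|\rho|^{(k+3)/2}\bigr).
\end{equation}
This expansion may be differentiated $N$ times by $\rho\partial_\rho$ and $\nabla$.
Hence $u\in C^\beta$ and $u-u'=O(|\rho|^\beta)$ for every $\beta<k/2+1$.
To prove Theorem~\ref{thm:existence}, it remains to construct these solutions.

\section{Minimal extensions in definite signature}
\label{sec:definite}

Suppose that $h$ is definite.
Then Equation~\eqref{eq:main} is hyperbolic on one side of the cone and elliptic on the other.
On the hyperbolic side we solve from $r=\delta$ and let $\delta\to0$, as Hintz~\cite[Section~3]{Hintz} does for the Einstein equation.

\begin{proposition}
\label{prop:hyperbolic}
If $\sigma h$ is negative definite, then~\eqref{eq:main} has a solution $v\in\mA^\infty$ on a neighborhood of $\{r=0\}$.
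\end{proposition}

\begin{proof}
We first work near a point of $\Sigma$.
Cutting off, we may regard~\eqref{eq:main} as a quasilinear wave system on a torus, with scalar principal part and time variable $r$.
Let $v_\delta$ be the solution with zero Cauchy data at $r=\delta$; see~\cite[Chapter~5]{Taylor} for the local theory.
Let $\mE_s(r)$ be its usual energy norm of order $s$, which is comparable to $\|v_\delta\|_{H^{s+1}}+\|\partial_rv_\delta\|_{H^s}$.

As long as $\|Dv_\delta(r)\|_{C^1}\leq r^3$, the quantities $Jv_\delta$ and $\nabla Jv_\delta$ are bounded, and the equation bounds $r\partial_rJv_\delta$.
Hence the principal coefficients have bounded first derivatives.
Moreover, Moser's inequalities bound the $H^s$-norm of $r^2\Phi(r,x,Jv_\delta)-r^2\Phi(r,x,0)$ by a multiple of $\mE_s$ for each $\Phi\in\mC$.
This applies both to the principal coefficients and to $c\,Dv_\delta=r^2c\,Jv_\delta$.
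The energy estimate is thus
\[
\mE_s'\leq C_sr^{-1}\mE_s+C_s\|E(r)\|_{H^s},
\]
with $C_s$ independent of $\delta$.
Since $E\in\mA^\infty$,
\[
\mE_s(r)\leq C_s\int_0^r(r/\tau)^{C_s}\|E(\tau)\|_{H^s}\,d\tau=O(r^\infty).
\]
For one fixed $s>k/2+2$, this improves the assumed bound on an interval $r\leq\eps$ independent of $\delta$.
Therefore $v_\delta$ exists on $[\delta,\eps]$, and the estimate holds there for every $s$.
The equation bounds the higher $r$-derivatives.
A subsequence converges as $\delta\to0$ to a solution in $\mA^\infty$.

The difference of two local solutions in $\mA^\infty$ solves a homogeneous linear wave system.
Its energy on the slices of a small backward cone based on $\{r=0\}$ satisfies $\mE'\leq Cr^{-1}\mE$ and is $O(r^\infty)$, so it vanishes.
Thus the local solutions agree near $\{r=0\}$, and they glue after shrinking their domains.
\end{proof}

On the elliptic side we use the classical device~\cite{Weinstein} of viewing a Bessel operator as a radial Laplacian.

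\begin{proposition}
\label{prop:elliptic}
If $\sigma h$ is positive definite, then~\eqref{eq:main} has a solution on a neighborhood of $\{r=0\}$ such that $\nabla^lDv$ is continuous and locally $O(r^{k+2})$ for all $l$.
\end{proposition}

\begin{proof}
We have $r^{-k-2}\mB r^{k+2}=\partial_r^2+(k+3)r^{-1}\partial_r$.
Write $v=r^{k+2}V$, and regard $V$ as a radial function of $y\in\bR^{k+4}$, with $r=|y|$.
Set $D'V:=\bigl(V,(k+2+y\cdot\partial_y)V,\nabla V\bigr)$.
Equation~\eqref{eq:main} becomes $LV=\mF(V)$, where $L:=\sum_i\partial_{y^i}^2+\sigma h^{\alpha\beta}\nabla_\alpha\nabla_\beta$ and
\[
\mF(V):=r^{-k-2}E-r^2\bigl(a^{\alpha\beta}\nabla_\alpha\nabla_\beta V+a^\alpha\nabla_\alpha(k+2+y\cdot\partial_y)V\bigr)-c\,D'V .
\]
The coefficients are evaluated at $W=r^kD'V$.
Together with all their $(x,W)$-derivatives, they are locally Lipschitz in $y$.

Given a positive continuous function $\eta$ on $\Sigma$, a partition of unity produces a smooth positive function $\eps$ with $|\nabla^l\eps|\leq\eta$ for $0\leq l\leq3$.
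Put $\Omega:=\{(x,y):|y|<\eps(x)\}$, and let $\Omega_x$ be the part of $\Omega$ over the ball of radius $\eps(x)$ about $x$.
If $\eta$ is small enough, then after rescaling by $\eps(x)^{-1}$ these domains and the operator $L$ are uniformly close to a product of unit balls and the Euclidean Laplacian.
Using the rescaled H\"older norms, set
\[
\|V\|_{(2)}:=\sup_x\eps(x)^{-2}\|V\|_{C^{2,1/2}(\Omega_x)},\qquad \|f\|_{(0)}:=\sup_x\|f\|_{C^{0,1/2}(\Omega_x)} .
\]

We claim that for each radial $f$ there is a radial $V$ with $LV=f$ and $\|V\|_{(2)}\leq C_0\|f\|_{(0)}$, where $C_0$ is independent of the small function $\eta$.
To see this, solve the Dirichlet problem on smooth relatively compact subdomains that agree with $\Omega$ over larger and larger compact subsets of $\Sigma$.
Since $L(2\eps^2-|y|^2)\leq-1$, Kato's inequality and the maximum principle give $|V|\leq2\eps^2\sup|f|$.
Local Schauder estimates up to the boundary, passage to a limit, and averaging over $O(k+4)$ prove the claim.

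If $\|V\|_{(2)}\leq1$, then $D'V=O(\eps(x))$ and $\nabla D'V=O(1)$ in $C^{0,1/2}(\Omega_x)$.
On this unit ball, the size and Lipschitz constant of $\mF$, measured in $C^{0,1/2}(\Omega_x)$, are therefore at most $C(x)\eps(x)$.
Here $C(x)$ is locally bounded and independent of $\eps$.
Choose $\eta$ so that $C_0C(x)\eps(x)\leq1/2$.
Successive approximation, applying the claim to each increment of $\mF$, converges to a radial solution of $LV=\mF(V)$.

After decreasing $\eta$, this quasilinear system is elliptic with scalar principal part.
Difference quotients in $x$ and interior Schauder estimates give $\nabla^lV\in C^{2,1/2}_{\mathrm{loc}}(\Omega)$ for every $l$.
The bounds for $v$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}(1)]
The solutions from Propositions~\ref{prop:hyperbolic} and~\ref{prop:elliptic} satisfy the hypothesis of Lemma~\ref{lem:expansion} for every $N$.
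Equation~\eqref{eq:expansion} completes the proof.
\end{proof}

\section{Minimal extensions in arbitrary signature}
\label{sec:indefinite}

In general there is no time variable and no maximum principle.
We instead solve the linear problem by duality, imposing no condition at the outer boundary $r=\eps$.
The hypothesis on $K$ and the use of an escape function come from the theory of operators of real principal type~\cite{DH}; for nonlinear local solvability away from a boundary, compare~\cite{GY}.
We combine the escape function with the dilation $r\partial_r$ to handle the singular boundary $r=0$.

\subsection{The functional setting}

Fix $\sigma$, $N$, and $K$ as in Theorem~\ref{thm:existence}(2); we may assume that $N\geq k+2$.
Doubling a compact neighborhood of $K$ gives a closed manifold $S$ and a bundle on it that agree with $\Sigma$ and $N\Sigma$ near $K$.
Give both positive definite metrics and compatible connections; the change of connection affects only $c$.
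Multiply $h^{\alpha\beta}$, $a^{\alpha\beta}$, $a^\alpha$, $c$, and $E$ by a cutoff equal to one near $K$, so that~\eqref{eq:main} is defined over $S$.
Let $p(x,\xi)=p^{\alpha\beta}\xi_\alpha\xi_\beta$ be the resulting extension of $\sigma h^{-1}$, and set
\[
\mL^0:=\mB+p^{\alpha\beta}\nabla_\alpha\nabla_\beta+c(0,x,0)D .
\]

Fix an even integer $s\geq N'+k+6$, with $N'$ as in Lemma~\ref{lem:expansion}.
Set $\Lambda:=(1+\nabla^\ast\nabla)^{s/2}$ and $T:=\nabla^\ast p\nabla$.
Then
\[
\Lambda\mL^0\Lambda^{-1}=\mB-T+Q+Q'r\partial_r,
\]
where $Q$ and $Q'$ are classical pseudodifferential operators on $S$ of orders one and zero, independent of $r$.
Let $|q|$ be the operator norm of the principal symbol of $Q$, and let $H_p$ be the Hamiltonian vector field of $p$.

\begin{lemma}
\label{lem:escape}
There are smooth real functions $G>0$ and $m$ on $T^\ast S\setminus0$, homogeneous of degrees one and zero, and a real $\psi\in C^\infty(S)$ vanishing near $K$, such that
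\begin{equation}
\label{eq:escape}
H_pG+2mp+\psi^2|\xi|^2>2|q|G .
\end{equation}
\end{lemma}

\begin{proof}
The vector field $|\xi|^{-1}H_p$ induces a flow $\Phi_\tau$ on the cosphere bundle.
Let $\mathcal N$ be the compact set of null directions over $K$.
By hypothesis, for each $\xi\in\mathcal N$ there is a $\tau_0\in\bR$ such that $\Phi_{\tau_0}(\xi)$ does not lie over $K$.
Choose a smooth $\phi\geq0$ such that $\phi(\xi)>0$ and $\phi\circ\Phi_{-\tau_0}$ vanishes over $K$.
The derivative of $\int_0^{\tau_0}\phi\circ\Phi_{-\tau}\,d\tau$ along the flow is $\phi-\phi\circ\Phi_{-\tau_0}$, which equals $\phi$ over $K$.
A finite sum $G_0$ of such integrals has positive derivative on $\mathcal N$.

For large $\lambda$, the function $G:=|\xi|e^{\lambda G_0}$ satisfies $H_pG>2|q|G$ on $\mathcal N$.
Set $m:=\mu p/|\xi|^2$.
For large $\mu$, compactness gives $H_pG+2mp>2|q|G$ over $K$, and hence over a neighborhood of $K$.
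Take $\psi$ large outside this neighborhood and zero on a smaller one.
\end{proof}

Choose a neighborhood $U$ of $K$ on which $\psi=0$, and a function $\chi\in C_c^\infty(U)$ equal to one near $K$.
We replace $\mL_{\ov}$ by $\mL^0+\chi(\mL_{\ov}-\mL^0)$, which changes nothing near $K$.
Then
\[
\mL_{\ov}=\mL^0+P_{\ov}+b\,D,\qquad P_{\ov}:=b^{\alpha\beta}\nabla_\alpha\nabla_\beta+b^\alpha\nabla_\alpha r\partial_r,
\]
where $b^{\alpha\beta}:=\chi r^2a^{\alpha\beta}$, $b^\alpha:=\chi r^2a^\alpha$, and $b:=\chi\bigl(c-c(0,x,0)\bigr)$.

From now on $\eps>0$ is a small number, and constants do not depend on $\eps$ or $\ov$.
Denote by $\|\cdot\|_l$ the norm of $L^2\bigl((0,\eps),r^{-k-1}dr;H^l(S)\bigr)$.
Inner products and formal adjoints refer to $\|\cdot\|_0$, and sections are complexified when needed.
Let $X$ be the Hilbert space with norm
\[
\|v\|_X^2:=\|Dv\|_{s-1}^2+\|\mB v\|_{s-2}^2 .
\]
Each $v\in X$ satisfies
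\begin{equation}
\label{eq:pointwise}
\|Dv(r)\|_{H^{s-3}}\leq C\eps^{-2}r^{k/2+2}\|v\|_X .
\end{equation}
Indeed, there is an $r_0\in(\eps/2,\eps)$ with $\|r_0\partial_rv(r_0)\|_{H^{s-2}}\leq C\eps^{k/2}\|v\|_X$.
Integrating $\partial_r(r^{-k-1}\partial_rv)=r^{-k-1}\mB v$ from $r_0$ and using the Cauchy--Schwarz inequality gives $r^{-k-1}\|\partial_rv\|_{H^{s-2}}\leq C\eps^{-2}r^{-k/2}\|v\|_X$.
Since $\|v\|_0<\infty$ forces $v|_{r=0}=0$, a second integration gives~\eqref{eq:pointwise}.

We seek a solution in the closed, bounded, convex set
\[
\mK:=\bigl\{v\in X\text{ real}:\|v\|_X\leq\eps^3,\ |\mB v|+|\nabla\mB v|\leq1\text{ a.e.\ on }(0,\eps)\times U\bigr\}.
\]
Let $\ov\in\mK$.
Inequality~\eqref{eq:pointwise} gives $\|J\ov(r)\|_{C^2}\leq C\eps$.
The identity $(r\partial_r)^2=r^2\mB+(k+2)r\partial_r$ then shows that $r\partial_rJ\ov$ is bounded in $C^1(U)$.
Therefore
\begin{equation}
\label{eq:coefficients}
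\|b(r)\|_{C^2}\leq C\eps,\qquad \|b'(r)\|_{C^2}+\|r\partial_rb'(r)\|_{C^1}\leq Cr^2
\end{equation}
for $b'\in\{b^\alpha,b^{\alpha\beta}\}$.

\subsection{The linear problem}

Set $P:=\Lambda\mL^0\Lambda^{-1}+P_{\ov}$.
The main step is an estimate for its adjoint.

\begin{proposition}
\label{prop:apriori}
If $\eps$ is small, then for all $\ov\in\mK$ and all smooth sections $\zeta$ with compact support in $(0,\eps)\times S$,
\[
\|\zeta\|_1\leq C\bigl(\|P^\ast\zeta\|_0+\|\Lambda^{-1}\psi\Lambda\zeta\|_1\bigr).
\]
\end{proposition}

\begin{proof}
Set $\mE^2:=\|\partial_r\zeta\|_0^2+\|\zeta\|_1^2$ and $Z:=r\partial_r-k/2$.
Then $Z^\ast=-Z$, $\mB=-\partial_r^\ast\partial_r$, and $[\mB,Z]=2\mB$.
Since $\|r\partial_r\zeta\|_0^2=\|Z\zeta\|_0^2+(k/2)^2\|\zeta\|_0^2$,
\begin{equation}
\label{eq:hardy}
\|\zeta\|_0+\|Z\zeta\|_0\leq C\eps\mE .
\end{equation}
In this proof, $\partial_0:=\partial_r$, and $\partial_1,\dotsc,\partial_d$ are the covariant derivatives along a finite family of vector fields spanning $TS$.
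By~\eqref{eq:coefficients} and~\eqref{eq:hardy},
\[
P^\ast=\mB-T+Q^\ast+P_1+P_2,\qquad P_1:=-\sum_{i,j}\partial_i^\ast\beta^{ij}\partial_j,
\]
where $\|P_2\zeta\|_0\leq C\eps\mE$.
The functions $\beta^{ij}=\beta^{ji}$ are real, $\beta^{00}=0$, and $\beta^{ij}$, $\nabla\beta^{ij}$, and $r\partial_r\beta^{ij}$ are $O(\eps)$.

Let $\widehat G$ and $\widehat m$ be formally self-adjoint classical pseudodifferential operators on $S$ with scalar principal symbols $G$ and $m$.
Our multiplier is
\[
\Pi:=\mathrm i\widehat G+(1-\widehat m)Z+\widehat m .
\]
It satisfies $\|\Pi\zeta\|_0+\|[\partial_i,\Pi]\zeta\|_0\leq C\mE$.
Its first two terms are skew-adjoint, so
\[
-2\Real\bigl((\mB-T)\zeta,\Pi\zeta\bigr)
=2\|\partial_r\zeta\|_0^2+\bigl((\mathrm i[T,\widehat G]+\widehat mT+T\widehat m)\zeta,\zeta\bigr)-\bigl([T,\widehat m]Z\zeta,\zeta\bigr).
\]
The last term is $O(\eps\mE^2)$ because $[T,\widehat m]$ has order one.
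The operator in the middle term has principal symbol $H_pG+2mp$.
Moreover,
\[
-2\Real(Q^\ast\zeta,\Pi\zeta)=-2\Real(Q^\ast\zeta,\mathrm i\widehat G\zeta)+O(\eps\mE^2),
\]
and the quadratic form on the right has a Hermitian principal symbol of norm at most $2|q|G$.
Apply G\aa rding's inequality on $S$, using~\eqref{eq:escape}, and absorb its $L^2$ error by~\eqref{eq:hardy}.
For small $\eps$ we obtain
\begin{equation}
\label{eq:positive}
-2\Real\bigl((\mB-T+Q^\ast)\zeta,\Pi\zeta\bigr)+\|\psi\zeta\|_1^2\geq C^{-1}\mE^2 .
\end{equation}

We next estimate the contribution of $P_1$.
Integrating by parts and commuting $\partial_i$ with $\Pi$ gives
\[
-2\Real(P_1\zeta,\Pi\zeta)=\sum_{i,j}\bigl((\Pi^\ast\beta^{ij}+\beta^{ij}\Pi)\partial_j\zeta,\partial_i\zeta\bigr)+O(\eps\mE^2).
\]
The terms indexed by $(i,j)$ and $(j,i)$ are complex conjugates.
Since $\beta^{00}=0$, it suffices to estimate those with $j\neq0$.
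For $\beta=\beta^{ij}$,
\[
\Pi^\ast\beta+\beta\Pi=\mathrm i[\beta,\widehat G]+\widehat m\beta+\beta\widehat m-(1-\widehat m)(r\partial_r\beta)-[\beta,\widehat m]Z .
\]
Calder\'on's commutator estimate states that $\|[\beta,A]\|_{L^2\to L^2}\leq C\|\beta\|_{C^1}$ for a classical operator $A$ of order one~\cite[Section~3.6]{Taylor}.
Thus the first four terms have norm $O(\eps)$ on $L^2$.
So does $[\beta,\widehat m]\partial_j=[\beta,\widehat m\partial_j]+\widehat m(\partial_j\beta)$.
Since $Z$ commutes with $\partial_j$, it follows that $\|[\beta,\widehat m]Z\partial_j\zeta\|_0\leq C\eps\mE$.
Hence $\Real(P_1\zeta,\Pi\zeta)=O(\eps\mE^2)$.

Inequality~\eqref{eq:positive} now gives $\mE\leq C(\|P^\ast\zeta\|_0+\|\psi\zeta\|_1)$.
Finally, $\psi-\Lambda^{-1}\psi\Lambda$ has order $-1$, so its contribution is absorbed by~\eqref{eq:hardy}.
\end{proof}

\begin{proposition}
\label{prop:linear}
Let $\eps$ be small and let $\ov\in\mK$.
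For every real $f$ with $\|f\|_{s-1}<\infty$, there is a real $v\in X$ such that $\mL_{\ov}v=f$ on $(0,\eps)\times U$ and $\|v\|_X\leq C\|f\|_{s-1}$.
\end{proposition}

\begin{proof}
Normalize $\|f\|_{s-1}=1$.
By Proposition~\ref{prop:apriori}, the functional
\[
(P^\ast\zeta,\Lambda^{-1}\psi\Lambda\zeta)\mapsto(\zeta,\Lambda f)
\]
is well-defined and bounded.
The Hahn--Banach theorem yields $V$ and $\phi$ such that, in the sense of distributions,
\begin{equation}
\label{eq:weak}
PV=\Lambda(f-\psi\phi),\qquad \|V\|_0+\|\phi\|_{s-1}\leq C .
\end{equation}

We first bound the $r$-derivatives of $V$.
Set $Y:=Q'+b^\alpha\nabla_\alpha$.
Then $P-\mB-Yr\partial_r$ contains no $r$-derivatives and is uniformly bounded from $L^2(S)$ to $H^{-2}(S)$.
Put $e_1:=r^2YV$ and $\omega:=r\partial_rV+e_1$.
We compute that
\[
e_2:=(r\partial_r-k-2)\omega=r^2\bigl(\mB V+Yr\partial_rV+(r\partial_rY)V-kYV\bigr).
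\]
Hence~\eqref{eq:coefficients} and~\eqref{eq:weak} give $\|e_1\|_{-1}+\|e_2\|_{-2}\leq C$.

Expand these sections in eigensections of $1+\nabla^\ast\nabla$, and keep the same letters for their coefficients along an eigensection with eigenvalue $\nu^2\geq1$.
In the variable $\log r$, they satisfy $\dot V=\omega-e_1$ and $\dot\omega=(k+2)\omega+e_2$.
In $L^2$ of an interval of length $\ell$,
\[
\|\omega\|\leq C\bigl(\ell\|\dot\omega\|+\ell^{-1}\|V\|+\|e_1\|\bigr).
\]
To see this, compare $\omega$ with its average against a bump function, and integrate by parts in that average.
Taking $\ell$ to be a small fixed multiple of $\nu^{-1}$ gives
\[
\nu^{-1}\|\omega\|\leq C\bigl(\|V\|+\nu^{-1}\|e_1\|+\nu^{-2}\|e_2\|\bigr).
\]
The weight $r^{-k}$ varies by a bounded factor on each such interval.
Squaring and summing over intervals and eigensections gives $\|\omega\|_{-1}\leq C$.
Thus $\|r\partial_rV\|_{-1}\leq C$, and then $\|\mB V\|_{-2}\leq C$ by~\eqref{eq:weak}.
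Therefore $v:=\Lambda^{-1}V$ satisfies $\|v\|_X\leq C$.

By construction,
\[
\mL_{\ov}v=f-\psi\phi+f',\qquad \Lambda f':=[\Lambda,P_{\ov}]v+\Lambda(b\,Dv).
\]
Write $\mathbf b:=(b,b^\alpha,b^{\alpha\beta})$.
Since $\Lambda$ is a differential operator with scalar principal part, $\Lambda f'$ is a linear combination, with smooth coefficients, of terms $\nabla^i\mathbf b\,\nabla^lDv$ with $i,l\leq s$ and $i+l\leq s+1$.
If $i=s$ or $l=s$, we use that multiplication by a $C^1$ function is bounded on $H^{-1}$.
Otherwise we use Moser's product inequality.
At each $r$ this gives
\[
\|f'\|_{H^{s-1}}\leq C\bigl(\|\mathbf b\|_{C^2}\|Dv\|_{H^{s-1}}+\|\mathbf b\|_{H^{s-1}}\|Dv\|_{C^2}\bigr).
\]
Moser's composition inequality gives $\|\mathbf b\|_{H^{s-1}}\leq C(\eps+r^{-2}\|D\ov\|_{H^{s-1}})$, and~\eqref{eq:pointwise} gives $r^{-2}\|Dv\|_{C^2}\leq C\eps^{-2}$.
Hence
\[
\|f'\|_{s-1}\leq C\eps+C\eps^{-2}\|\ov\|_X\leq C\eps .
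\]
For small $\eps$ we may repeat the construction with $-f'$ in place of $f$ and sum the resulting geometrically convergent series.
Since $\psi=0$ on $U$, the sum solves the equation there.
The operator $\mL_{\ov}$ is real, so we may take the real part.
\end{proof}

\subsection{The nonlinear problem}

Solutions of the linear problem are not unique, so we use the Kakutani--Fan--Glicksberg theorem~\cite{Glicksberg}.
It states that if $\mK$ is a nonempty compact convex subset of a Hausdorff locally convex space, then every map $\Theta$ from $\mK$ to its nonempty convex subsets that has closed graph admits a point $v\in\Theta(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:existence}(2)]
The set $\mK$ is compact and metrizable in the weak topology of $X$.
For $\ov\in\mK$, define the convex set
\[
\Theta(\ov):=\{v\in\mK:\mL_{\ov}v=E\text{ on }(0,\eps)\times U\}.
\]
Since $\|E\|_{s-1}=O(\eps^\infty)$, for small $\eps$ Proposition~\ref{prop:linear} gives a solution with $\|v\|_X\leq\eps^3$.
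Over $U$, the equation and~\eqref{eq:pointwise} give
\[
|\mB v|+|\nabla\mB v|\leq C\bigl(\|Dv(r)\|_{C^2}+\|E(r)\|_{C^1}\bigr)\leq1 .
\]
Thus $\Theta(\ov)$ is nonempty.

Suppose that $\ov_i\to\ov$ and $v_i\to v$ weakly, with $v_i\in\Theta(\ov_i)$.
For each $r_0>0$, the sequence $J\ov_i$ is bounded in $H^1\bigl((r_0,\eps);H^{s-3}(S)\bigr)$.
By the Arzel\`a--Ascoli theorem it converges uniformly to $J\ov$ for $r>r_0$.
The coefficients of $\mL_{\ov_i}$ therefore converge uniformly there, and $v\in\Theta(\ov)$.
Hence $\Theta$ has closed graph.

A fixed point of $\Theta$ solves~\eqref{eq:main} over a neighborhood of $K$.
Since $k\geq1$, Inequality~\eqref{eq:pointwise} and the Sobolev embedding verify the hypothesis of Lemma~\ref{lem:expansion}.
Do this for both values of $\sigma$ and apply~\eqref{eq:expansion}.
\end{proof}

\begin{remark}
\label{rk:trapping}
The linearized problem requires some hypothesis on null geodesics.
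Let $k\geq2$ and consider the Lorentzian products $S^1\times S^{k-1}\subset S^1\times S^{n-1}$.
A minimal extension is the linear subspace $\bR^{2,k}=\mathbb C_\tau\times\bR^k_y$ of $\bR^{2,n}$.
The linearized problem asks for a harmonic function on $\bR^{2,k}$, homogeneous of degree one and defined near the cone $|y|=|\tau|$, with prescribed values $\varphi$ on the cone.

If $\mathsf p$ is a homogeneous harmonic polynomial of degree $l$ on $\bR^k$, then
\[
(|\tau|^2-|y|^2)^{k/2+1}\tau^{-k-1-l}\mathsf p(y)
\]
is harmonic and homogeneous of degree one on $\{|y|<|\tau|\}$.
It is $O(r^{k+2})$ at the cone, and it is exponentially small in $l$ on $\{|\tau|=1,\ |y|=1-\delta\}$.
If the linearized problem has a $C^1$ solution, then Green's formula gives
\[
\Bigl|\int_{S^1\times S^{k-1}}\varphi\,\tau^{-k-1-l}\mathsf p\Bigr|\leq Ce^{-l/C}\|\mathsf p\|_{L^2(S^{k-1})}
\]
for all $l$ and $\mathsf p$.
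A smooth $\varphi$ need not satisfy these inequalities.
This does not settle the nonlinear problem.
\end{remark}

\section{Regular extensions and analyticity}
\label{sec:analytic}

For even $k$, a smooth minimal extension forces $\Sigma$ to solve an elliptic equation.
For odd $k$, we apply this fact to the double of one side of the extension.
Doubles of minimal surfaces appear in work of Alexakis and Mazzeo~\cite{AM}, and Helliwell~\cite{Helliwell} used the obstruction tensor in a similar way to prove boundary regularity of Einstein metrics.
We use Morrey's theorem~\cite{Morrey} that smooth solutions of real-analytic elliptic systems are real analytic.

The first lemma is a coordinate version of the known formula for the leading term of the obstruction field~\cite{GR,CKLTY}.

\begin{lemma}
\label{lem:elliptic}
Let $k=2m-2$ be even, and let $g_\rho$ be any family of metrics that is real analytic in $(x,z,\rho)$.
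There is a real-analytic function $\Psi$ with the following property.
If the graph $z=u(x,\rho)$ is smooth and $\mM(u)=O(\rho^m)$, then $\varphi:=u(\cdot,0)$ satisfies
\begin{equation}
\label{eq:willmore}
h^{\alpha_1\beta_1}\dotsm h^{\alpha_m\beta_m}\partial_{\alpha_1}\partial_{\beta_1}\dotsm\partial_{\alpha_m}\partial_{\beta_m}\varphi=\Psi(x,\varphi,\dotsc,\partial^{k+1}\varphi),
\end{equation}
where $h=h(x,\varphi,\partial\varphi)$ is the metric induced by $g_0$.
\end{lemma}

\begin{proof}
Write $u\sim\sum u^{(l)}r^{2l}$.
Recall that $A^{00}=A^{0\alpha}=0$ at $r=0$.
For $1\leq l\leq m$, the coefficient of $r^{2l-2}$ in~\eqref{eq:M} shows that
\[
2l(2l-k-2)u^{(l)}+\sigma h^{\alpha\beta}\partial_\alpha\partial_\beta u^{(l-1)}
\]
is an analytic function of $x$ and the $(r,x)$-derivatives of $u$ of order at most $2l-1$ at $r=0$.
By induction, for $l<m$ the coefficient $u^{(l)}$ is a nonzero multiple of $(h^{\alpha\beta}\partial_\alpha\partial_\beta)^l\varphi$ plus an analytic function of the $(2l-1)$-jet of $\varphi$.
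The case $l=m$ gives~\eqref{eq:willmore}.
\end{proof}

The second lemma changes the parity of the dimensions.
For metrics, it is a form of the product construction of Gover and Leitner~\cite{GL}.

\begin{lemma}
\label{lem:suspension}
Let $0\leq d'\leq d$, and near $M\times\{0\}\subset M\times\bR^d$ set
\[
\widehat g_\rho:=g_{\rho-\sigma|y|^2/2}+\sigma|dy|^2 .
\]
The metric~\eqref{eq:ambient} built from $\widehat g_\rho$ is isometric to an open subset of $(\cmG\times\bR^d,\cg+\sigma|dY|^2)$.
This isometry takes the graph $z=u(x,\rho-\sigma|y|^2/2)$, $y\in\bR^{d'}$, into the product of the graph of $u$ with $\bR^{d'}$.
In particular, the construction preserves Ricci-flatness and minimality.
\end{lemma}

\begin{proof}
Set $Y=ty$.
Then $|dY|^2=t^2|dy|^2+dt\,d(t|y|^2)$.
Since $\cg=2\,dt\,d(t\rho)+t^2g_\rho$,
\[
\cg+\sigma|dY|^2=2\,dt\,d(t\widehat\rho)+t^2\widehat g_{\widehat\rho},\qquad \widehat\rho:=\rho+\sigma|y|^2/2 . \qedhere
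\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The implication $(2)\Rightarrow(1)$ is immediate.

Assume (1).
We may suppose that $\delta:=2\beta-k-2$ lies in $(0,1)$.
Work in Fermi coordinates on the side where $\sigma h$ is positive definite.
Let $u$ be the minimal extension and put $v:=u-u'$.
Then
\begin{equation}
\label{eq:difference}
\sigma\gamma^{ij}\partial_i\partial_jv-(k+1)r^{-1}\partial_rv+C^i\partial_iv+C'v=-\mM(u'),
\end{equation}
where $\gamma^{ij}$, $C^i$, and $C'$ are smooth functions of $(r,x,u,\partial u)$.
We have $u=O(r^2)$, and $\partial u\to0$ as $r\to0$.

Rescale the ball of radius $r_0/2$ about a point at height $r_0$ to unit size, and divide $u$ by $r_0$.
The leading coefficients of~\eqref{eq:M} are then uniformly close to constants.
Interior $W^{2,q}$ and Schauder estimates bound all derivatives of the rescaled solution, and hence those of the rescaled coefficients in~\eqref{eq:difference}.
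Schauder estimates for~\eqref{eq:difference} now show that if $v=O(r^\mu)$ and $\mM(u')=O(r^{\mu-2})$, then
\begin{equation}
\label{eq:interior}
\partial^iv=O(r^{\mu-i})\quad\text{for all }i .
\end{equation}

Suppose that $v=O(\rho^l)$ for an integer $1\leq l\leq k/2+1$, as is the case for $l=1$.
By Taylor's theorem, $v=v_l(x)\rho^l+O(|\rho|^{\min\{l+1,\beta\}})$ with $v_l$ continuous.
By~\eqref{eq:interior}, the functions $\lambda^{-2l}v(\lambda r,x_0+\lambda x)$ converge in $C^2_{\mathrm{loc}}(\{r>0\})$ to $v_l(x_0)\rho^l$ as $\lambda\to0$.
Passing to the limit in~\eqref{eq:difference} and using~\eqref{eq:indicial} and~\eqref{eq:obstruction} gives
\[
l(k+2-2l)v_l(x_0)=\begin{cases}0,&l<k/2+1,\\-\mH(x_0),&l=k/2+1.\end{cases}
\]
Induction on $l$ shows that $\mH=0$ if $k$ is even, and that $v=O(r^{k+2+\delta})$ if $k$ is odd.

If $k$ is even, then the graph of $u'$ has mean curvature $O(\rho^{k/2+1})$.
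Write it as a graph in analytic coordinates.
Since $h$ is definite, Equation~\eqref{eq:willmore} is elliptic, and so $\Sigma$ is analytic.

If $k$ is odd, consider $\widehat\varphi(x,y):=u(x,-\sigma y^2/2)$ for small $y\in\bR$.
By~\eqref{eq:interior}, it is of class $C^{k+2,\delta}$ and its derivatives of order $k+3$ are $O(|y|^{\delta-1})$.
Thus $\widehat\varphi\in W^{k+3,q}_{\mathrm{loc}}$ for some $q>1$.
These properties persist when we rewrite the graph in analytic coordinates.
Where $y\neq0$, Lemma~\ref{lem:suspension} with $d=d'=1$ provides a smooth minimal extension of the graph of $\widehat\varphi$.
This graph is definite and has even dimension $k+1$.
By Lemma~\ref{lem:elliptic}, $\widehat\varphi$ satisfies an analytic elliptic system of order $k+3$ almost everywhere.
Regard it as a linear system with $C^\delta$ coefficients and right-hand side.
Elliptic regularity~\cite{ADN} gives $\widehat\varphi\in C^{k+3,\delta}$, and then $\widehat\varphi\in C^\infty$.
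Hence $\widehat\varphi$ is analytic, and so is its restriction to $y=0$.
This proves (3).

Finally, assume (3).
Fermi coordinates may then be chosen analytic.
By~\eqref{eq:indicial}, there is a unique formal solution $u=\sum_{l\geq1}u_l\rho^l$, normalized by $u_{k/2+1}=0$ if $k$ is even.
Its coefficients are analytic.
Subtract the terms with $l\leq k+2$.
The remainder $v=\sum_{i\geq2k+6}v_i(x)r^i$ formally solves
\[
\mB v=\Phi(r,x,v,\partial v,\partial^2v),
\]
where $\Phi$ is analytic near the origin.
Moreover, $\Phi$ is affine in $\partial_r^2v$, with a coefficient that vanishes on $\{r=0,\ \partial_rv=0\}$.
Let $\widehat\Phi$ be obtained by replacing each Taylor coefficient of $\Phi$ by its absolute value.
It has the same properties, so the equation
\[
\tfrac12\partial_r^2V=\widehat\Phi(r,x,V,\partial V,\partial^2V)
\]
can be solved for $\partial_r^2V$.
By the Cauchy--Kovalevskaya theorem it has an analytic solution with zero Cauchy data, and its Taylor coefficients are nonnegative.
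We have $\mB r^i=i(i-k-2)r^{i-2}$, and $i(i-k-2)\geq i(i-1)/2$ for $i\geq2k+6$.
Induction on $i$ shows that $V$ majorizes $v$.
Thus the series for $u$ converges near each point of $\Sigma$, which proves (2).
\end{proof}

The proof of $(3)\Rightarrow(2)$ is valid in every signature.

\begin{proof}[Proof of Corollary~\ref{cor:ricci-flat}]
Suppose that the data are analytic and the obstructions vanish.
Fefferman and Graham~\cite[Chapter~3]{FG} showed that there is then a convergent, straight, Ricci-flat ambient metric.
For even $n$, their result requires an analytic trace-free symmetric tensor with a prescribed analytic divergence.
Locally we may take the trace-free part of the Lie derivative of $g$ along a vector field, and find the vector field by the Cauchy--Kovalevskaya theorem.
Theorem~\ref{thm:rigidity} now supplies the minimal extension.

Conversely, suppose that $\cg$ is smooth and Ricci flat and that $\cj$ is smooth and minimal.
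The obstructions vanish by definition.
Choose $d\in\{1,2\}$ and $d'\in\{0,1\}$ such that $n+d$ and $k+d'$ are even.
Lemma~\ref{lem:suspension}, with $\sigma=1$, produces a submanifold $\widehat\Sigma^{k+d'}$ of a Riemannian manifold $(\widehat M^{n+d},\widehat g_0)$ for which both obstructions vanish.
The involution $y\mapsto-y$ preserves these data, and its fixed sets in $\widehat M$ and $\widehat\Sigma$ are $M$ and $\Sigma$.

Solving the Dirichlet problem for the conformal Laplacian on a small invariant ball, with boundary value one, gives an invariant scalar-flat metric $g'\in[\widehat g_0]$.
In harmonic coordinates for $g'$, the vanishing of the obstruction tensor is an analytic elliptic system with leading term $\Delta^{(n+d)/2}g'_{ab}$.
Hence $g'$ is analytic (cf.\ \cite{Helliwell,LL}).
Truncating its Fefferman--Graham expansion gives an analytic ambient space.
The obstruction field does not depend on the choice of ambient space~\cite[Theorem~4.4]{CKLTY}, so Lemma~\ref{lem:elliptic} shows that $\widehat\Sigma$ is analytic.
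The involution is an isometry of $g'$ and is therefore analytic.
Its fixed sets $M$ and $\Sigma$ are thus analytic submanifolds, and $g'$ restricts to an analytic metric in $\kc$.
\end{proof}

\section{The range of weights}
\label{sec:weights}

We now return to smooth formal extensions, for which $\mM(u)=O(\rho^{k/2})$ if $k$ is even and $\mM(u)=O(\rho^\infty)$ if $k$ is odd.
We use scaling to decide which free Taylor coefficients can enter a natural scalar, and explicit examples to show that they do enter outside the stated range.

We need two formulas for metrics of the form~\eqref{eq:ambient}.
Let $\eta$ be a flat metric on $\bR^d$ and let $A$ be a constant symmetric tensor.
If $g_\rho=\eta+s\rho^lA$, then to first order in $s$ the only nonzero components of the Ricci tensor~\cite[Equation~(3.17)]{FG} are
\begin{equation}
\label{eq:ricci}
\begin{aligned}
\widetilde R_{ab}&=sl\rho^{l-1}\bigl((l-d/2)A_{ab}-\tfrac12(\tr A)\eta_{ab}\bigr),\\
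\widetilde R_{\rho\rho}&=-\tfrac12sl(l-1)\rho^{l-2}\tr A .
\end{aligned}
\end{equation}
To the same order, the scalar curvature is $sl(2l-d-1)t^{-2}\rho^{l-1}\tr A$.

Next, let $\Box$ denote the trace of the Hessian on $\cmS$.
In the flat case,
\[
\Box(t^w\rho^l)=l(2w+k-2l)t^{w-2}\rho^{l-1}.
\]
Iterating gives
\begin{equation}
\label{eq:box}
\Box^m(t^{-2}\rho^m)=t^{-2-2m}\,m!\prod_{i=0}^{m-1}(k-4-2m-2i),
\end{equation}
which is nonzero if $2m+4>k$.

\begin{proposition}
\label{prop:descend}
If Conditions (1) and (2) of Theorem~\ref{thm:weights} hold, then every natural submanifold scalar $\cI$ of homogeneity $w$ descends.
\end{proposition}

\begin{proof}
Fix $x_0\in\Sigma$, and choose $g\in\kc$ so that the mean curvature of $j$ vanishes at $x_0$.
Take $g$-normal coordinates $(x,z)$ centered at $j(x_0)$ and adapted to $T_{x_0}\Sigma\oplus N_{x_0}\Sigma$.
Put the ambient metric in the form~\eqref{eq:ambient}, and write the extension as a graph $z=u(x,\rho)$.
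Then $u$ and $\partial_xu$ vanish at the origin.
At $(t,x,z,\rho)=(1,0,0,0)$, both $\cg$ and $\cj^\ast\cg$ have determinant $\pm1$.
Hence the value of $\cI$ there is a universal polynomial in the remaining Taylor coefficients of $g_\rho$ and $u$.
It is invariant under the orthogonal groups of $T_{x_0}\Sigma$ and $N_{x_0}\Sigma$.

Assign degree $i+2l$ to $\partial_{x,z}^i\partial_\rho^lg_\rho$ and degree $i+2l-1$ to $\partial_x^i\partial_\rho^lu$.
The map $(t,x,z,\rho)\mapsto(t,\lambda x,\lambda z,\lambda^2\rho)$ pulls back~\eqref{eq:ambient} to $\lambda^2$ times a metric of the same form.
It multiplies each Taylor coefficient by $\lambda$ raised to its degree.
Our polynomial is therefore homogeneous of degree $-w$.

For the same reason, the formal recursion expresses each determined coefficient of $u$ as a homogeneous polynomial, of the same degree, in the coefficients of $g_\rho$ and $u(\cdot,0)$.
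Substitute these expressions.
The only remaining variables that are not determined by $j$ and $g$ are the following:
\begin{itemize}
\item if $k$ is even, the vector $f:=\partial_\rho^{k/2+1}u$ of degree $k+1$, and its derivatives;
\item if $n$ is even, the trace-free part $A$ of $\partial_\rho^{n/2}g_\rho$, of degree $n$, and variables of higher degree.
\end{itemize}

Under Condition (1), variables of the first kind can occur only if $w=-k-2$.
They then occur in terms that are linear in $\partial_xf$, or bilinear in $f$ and a variable of degree one.
In normal coordinates, the only nonzero variable of degree one is the second fundamental form $L=\partial_x^2u$.
By orthogonal invariance, these terms reduce to a multiple of $\langle f,\tr L\rangle$.
This vanishes by our choice of $g$.

Under Condition (2), variables of the second kind can occur only if $w=-n$ and $k=n-1$.
They then contribute a universal constant times $A(\nu,\nu)$, where $\nu$ is a unit normal.
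To find the constant, take $g_\rho=\eta+s\rho^{n/2}A$ with $A$ constant, diagonal, and trace-free.
The extension $u=0$ is totally geodesic, because it is fixed by $z\mapsto-z$.
By~\eqref{eq:ricci}, $\cg$ is Ricci flat to first order in $s$.
To this order, covariant derivatives of the curvature commute, and $\cI$ is a linear combination of complete contractions of a single covariant derivative of the curvature tensor with copies of $\cg^{-1}$ and the unit normal.
In a nonzero term, at most two of the four curvature indices are paired with the normal.
Some curvature index is therefore contracted with another curvature index or with a derivative index.
The Bianchi identity expresses the term through the Ricci tensor, so the constant is zero.

Thus the value of $\cI$ over $x_0$ is independent of all choices.
Computing it in the normal-form ambient space and the normal graph whose free coefficients vanish shows that it is a natural scalar of $(j,g)$, as in the proof of~\cite[Theorem~4.3]{CKLTY}.
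Homogeneity in $t$ makes it conformally invariant of weight $w$.
\end{proof}

\begin{remark}
Straightness is needed in Proposition~\ref{prop:descend} only at the endpoint $w=-n$.
In normal form, a general ambient metric differs from~\eqref{eq:ambient} by $dt^2$ and $t\,dt\,dx^a$ terms whose coefficients are $O(\rho^{n/2+1})$ for $n$ even and $O(\rho^\infty)$ for $n$ odd~\cite[Theorem~2.9]{FG}.
Their Taylor coefficients have degree at least $n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Sufficiency is Proposition~\ref{prop:descend}.
For necessity, we work in a flat space $(\bR^n,\eta)$ with the prescribed tangential and normal signatures.

Suppose that Condition (2) fails.
Then $n$ is even and $w=-2l$, with $2l\geq n$ and $2l\neq k+1$.
Choose a constant, diagonal, trace-free $A$ whose trace over $\bR^k$ is one.
For each $s$, the family $g_\rho=\eta+s\rho^lA$ defines an ambient space, and $u=0$ is a totally geodesic extension of $\bR^k$.
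By~\eqref{eq:ricci} with $d=k$, the scalar curvature of this extension is
\[
\overline R=sl(2l-k-1)t^{-2}\rho^{l-1}+O(s^2).
\]
The Gauss equation shows that $\Box^{l-1}\overline R$ is a natural submanifold scalar of homogeneity $w$.
By~\eqref{eq:box}, its restriction to $\{\rho=0\}$ depends on $s$.

Suppose that Condition (1) fails.
Then $k$ is even and $w=-k-4-2i$ for some $i\geq0$.
Set $m:=k/2+1$.
Let $\nu$ be a unit vector in the $z$-directions.
Let $q$ be a quadratic form on $\bR^k$ whose Hessian $q_{\alpha\beta}$ is trace-free and satisfies $q_{\alpha\beta}q^{\alpha\beta}\neq0$.
Take $g_\rho=\eta$, and let $u_\eps$ be the formal extension of the graph $z=\eps q\nu$, truncated below order $\rho^m$.
Since $q$ is harmonic, $u_\eps=\eps q\nu+O(\eps^2)$.
For every $s$,
\[
u:=u_\eps+s\rho^mq\nu
\]
is a formal extension of the same submanifold.

To first order in $(\eps,s)$, its second fundamental form $\cL$ is the flat Hessian of $tu$.
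The Hessian of $tq$ is $tq_{\alpha\beta}\,dx^\alpha dx^\beta$.
The $\alpha\beta$-components of the Hessian of $t\rho^mq$ are $t(\rho^mq_{\alpha\beta}+m\rho^{m-1}q\,\eta_{\alpha\beta})$.
Hence the coefficient of $\eps s$ in $|\cL|^2$ is
\[
2\eta(\nu,\nu)\,q_{\alpha\beta}q^{\alpha\beta}\,t^{-2}\rho^m .
\]
By~\eqref{eq:box}, for small $\eps\neq0$ the value of $\Box^m|\cL|^2$ over the origin depends on $s$.
The value of $|\cL|^2$ there is independent of $s$ by Proposition~\ref{prop:descend}, and it is nonzero for small $\eps\neq0$.
Therefore $|\cL|^{2i}\,\Box^m|\cL|^2$ is a natural submanifold scalar of homogeneity $w$ that does not descend.
\end{proof}

\end{document}
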